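\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Div}{{\mathrm{Div}}}

\title{Splitting and Keller's conjecture for cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haj\'os restated Keller's cube tiling conjecture as a problem on factorizations of finite abelian groups. In 1979, Sands proved it for cyclic groups whose order has at most two distinct prime factors. We prove that it holds for up to seven distinct prime factors, and that it is false for cyclic groups in general. The positive result extends the \emph{splitting} method of {\L}aba and Londner from fibers to grids. The same method reduces the integer Keller property of Bruce and {\L}aba to a statement about cube tilings, and proves it for up to seven primes. We also disprove their cyclotomic Keller property.
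\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}


Keller \cite{Keller} conjectured that in every tiling of $\RR^d$ by translates of the unit cube, some two cubes share a whole facet. This is true for $d\leq 6$ by the work of Perron \cite{Perron}, and for $d=7$ by the work of Brakensiek, Heule, Mackey and Narv\'aez \cite{BHMN}. Lagarias and Shor \cite{LS} disproved it for $d\geq 10$, and Mackey \cite{Mackey} for $d\geq 8$.

Haj\'os \cite{Hajos} put the conjecture in algebraic form. For an element $g$ of a finite abelian group $G$ and an integer $r\geq 2$, the set
$$
[g,r]=\{0,g,2g,\dots,(r-1)g\}
$$
is called a {\it cyclic subset}. Suppose that $n\geq 1$ and
\begin{equation}\label{e-fact}
G=B\oplus[g_1,r_1]\oplus\dots\oplus[g_n,r_n],
\end{equation}
meaning that each element of $G$ can be written in exactly one way as $b+\sum_j x_jg_j$ with $b\in B$ and $0\leq x_j<r_j$. We say that {\it Keller's conjecture holds for $G$} if every such factorization satisfies
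\begin{equation}\label{e-keller}
r_jg_j\in B-B\ \hbox{ for some }j.
\end{equation}
The factorization (\ref{e-fact}) lifts to a tiling of $\RR^n$ by boxes with sides $r_1,\dots,r_n$, and two boxes sharing a facet give (\ref{e-keller}). Mackey's tiling shows that the conjecture fails for $G=\ZZ_4^8$.

Cyclic groups, whose factorizations are the periodic tilings of the integers, were first considered by Sands.

\begin{theorem}\label{thm-sands2}\cite{Sands}
If $M$ has at most two distinct prime factors, then Keller's conjecture holds for $\ZZ_M$.
\end{theorem}

Sands showed that for such $M$, one factor of any factorization of $\ZZ_M$ lies in a coset of a proper subgroup. Szab\'o \cite{Szabo} found that this fails for three primes. The counterexamples of \cite{LS}, \cite{Mackey} do not apply either. They have period 2 in every direction, whereas the periods in a cyclic group have to be relatively prime. To our knowledge, Theorem \ref{thm-sands2} is the strongest earlier result of its kind, and the question for general cyclic groups has remained open. Our main theorem answers it.

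\begin{theorem}\label{thm-main}
\begin{itemize}
\item[(i)] Assume that (\ref{e-fact}) holds with $G=\ZZ_M$, and that $r_1\cdots r_n$ has at most $7$ distinct prime factors. Then (\ref{e-keller}) holds. In particular, Keller's conjecture holds for $\ZZ_M$ whenever $M$ has at most $7$ distinct prime factors.
\item[(ii)] Keller's conjecture fails for $\ZZ_M$ if $M=(p_1p_2\cdots p_{64})^2$, where $p_1,\dots,p_{64}$ are any distinct primes greater than $3$.
\end{itemize}
\end{theorem}

There is no restriction in (i) on the number $n$ of cyclic subsets, so that the associated cube tiling can have arbitrarily high dimension.

Bruce and {\L}aba \cite{BL} proposed versions of Keller's conjecture for arbitrary tilings $A\oplus B=\ZZ_M$. Let $\Div(A)=\{(a-a',M):\ a,a'\in A\}$ and $A(X)=\sum_{a\in A}X^a$, and let $\Phi_s$ be the $s$-th cyclotomic polynomial. For $M>1$, consider the following {\it integer} and {\it cyclotomic Keller properties}.

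\smallskip
{\it (IKP) If $A\oplus B=\ZZ_M$, then $M/p\in\Div(A)\cup\Div(B)$ for some prime $p|M$.}

\smallskip
{\it (CKP) If $\emptyset\neq A\subset\ZZ_M$ and $\Phi_M|A$, then $M/p\in\Div(A)$ for some prime $p|M$.}
\smallskip

Since $\Phi_M$ divides one of the two tiles, (CKP) implies (IKP). Both are proved in \cite{BL} under an exponential growth condition on the larger prime factors of $M$. The same paper adapts the high-dimensional counterexamples to Keller's conjecture to disprove a stronger version of (IKP), in which one of the tiles is asked to contain a full coset of a subgroup of prime order. We prove the following.

\begin{theorem}\label{thm-ikp}
If $M$ has at most $7$ distinct prime factors, then (IKP) holds.
\end{theorem}

\begin{theorem}\label{thm-ckp}
There is a square-free $M$ for which (CKP) fails. Equivalently, there is a nonempty set of $M$-th roots of unity whose sum is zero and in which no two elements have a ratio of prime order.
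\end{theorem}

Two questions are not resolved here. We know only that the least number of primes for which Keller's conjecture fails in a cyclic group lies between 8 and 64. We also do not know whether (IKP) holds for all $M$, although Theorem \ref{thm-equiv} reduces this to cube tilings.

The positive results come from {\it splitting}, introduced by {\L}aba and Londner \cite{LL}. Their idea is to fix a fiber (a coset of a subgroup of prime order $p$) and look at the elements of the two tiles that are used to cover it. For one of the tiles, all of these elements have the same $p$-component \cite[Lemma 4.3]{LL}; a related statement for two-dimensional grids is \cite[Lemma 7.1]{LL}. We examine a grid with at most one direction per prime, and record for each direction the data that splitting keeps constant along it. These data turn out to be the offsets of a cube tiling. Its dimension is at most the number of distinct primes, so that the low-dimensional cases of Keller's conjecture become available.

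We carry this out for sums of cyclic subsets in Section \ref{sec-cyclic}, and for general tilings in Section \ref{sec-general}. The latter also needs the Frobenius argument from Prajapati's recent proof of the Coven-Meyerowitz conjecture \cite{Pra}. The counterexamples in Sections \ref{sec-counter} and \ref{sec-ckp} are built by block substitution, a technique due to Lagarias and Shor \cite{LS}.


\section{Notation and preliminaries}\label{sec-prelim}


\subsection{Tilings of cyclic groups}

Let $M=\prod_p p^{n_p}$. For $x\in\ZZ_M$ and a prime $p|M$, the {\it $p$-component} $x_p$ is the residue of $x$ modulo $p^{n_p}$, and $v_p(x)$ is the exponent of $p$ in $(x,M)$. Thus $x_p=0$ if and only if $v_p(x)=n_p$.

If $A\oplus B=\ZZ_M$ and $1<s|M$, then $\Phi_s$ divides $A(X)$ or $B(X)$. We have $\Phi_{p^\alpha}|A$ if and only if the multiset of residues of $A$ modulo $p^\alpha$ is invariant under translation by $p^{\alpha-1}$. We will also use two classical theorems.

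\begin{theorem}\label{thm-exclusion}{\bf (Divisor exclusion \cite{Sands})}
Two sets $A,B\subset\ZZ_M$ with $|A||B|=M$ satisfy $A\oplus B=\ZZ_M$ if and only if $\Div(A)\cap\Div(B)=\{M\}$.
\end{theorem}

\begin{theorem}\label{thm-dilation}{\bf (Dilations \cite{Tij})}
If $A\oplus B=\ZZ_M$ and the integer $s$ is relatively prime to $|A|$, then $a\mapsto sa$ is injective on $A$, and $sA\oplus B=\ZZ_M$.
\end{theorem}

\subsection{Keller labellings}

The next definition is a convenient way to describe cliques in the Keller graphs of Corr\'adi and Szab\'o \cite{CS}.

\begin{definition}\label{def-label}
Let $Z=Z_1\times\dots\times Z_d$. A {\em Keller labelling} of $Z$ is a tuple $w=(w_1,\dots,w_d)$ of functions on $Z$ such that
\begin{equation}\label{e-label}
\hbox{for all }z\neq z'\hbox{ in }Z,\hbox{ there is an }i\hbox{ with }z_i\neq z'_i\hbox{ and }w_i(z)=w_i(z').
\end{equation}
Two points $z,z'$ are {\em twins} if they differ in exactly one coordinate and $w(z)=w(z')$.
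\end{definition}

If $\kappa_i:Y_i\to Z_i$ are any maps and $\kappa=\kappa_1\times\dots\times\kappa_d$, then $w\circ\kappa$ is a Keller labelling of $Y_1\times\dots\times Y_d$. Indeed, let $y\neq y'$. If $\kappa(y)\neq\kappa(y')$ we use (\ref{e-label}), and otherwise any coordinate where $y$ and $y'$ differ will do.

\begin{theorem}\label{thm-cubes}{\bf (Keller's conjecture for cubes)}
\begin{itemize}
\item[(i)] \cite{Perron}, \cite{BHMN} If $1\leq d\leq 7$, then every Keller labelling of $\{0,1\}^d$ has twins.
\item[(ii)] \cite{Mackey} There is a Keller labelling $\mu:\{0,1\}^8\to\{0,1\}^8$ with no twins.
\end{itemize}
\end{theorem}

We explain how to obtain these statements from the cited ones. For (i), rename the values of each $w_i$ so that they lie in $[0,1)$, and extend $w$ to $\ZZ^d$ with period 2. By (\ref{e-label}), the cubes $z+w(z)+[0,1)^d$ are pairwise disjoint. There are $2^d$ of them per period, so they tile $\RR^d$. Two of them share a facet, and the corresponding points are twins.

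For (ii), Mackey gives 256 vectors in $\{0,1,2,3\}^8$, any two of which differ in at least two coordinates and differ by exactly 2 in some coordinate. Write each vector as $2z+\mu$ with $z,\mu\in\{0,1\}^8$. Then each $z$ occurs exactly once, and $z\mapsto\mu$ is the required labelling.


\section{Splitting for sums of cyclic subsets}\label{sec-cyclic}


\subsection{An ordering of the factors}

Assume that (\ref{e-fact}) holds with $G=\ZZ_M$. In proving Theorem \ref{thm-main} (i), we may suppose that each $r_j$ is prime. Indeed, $[g,rs]=[g,r]\oplus[rg,s]$, and $rg$ cannot belong to $B-B$ because the sum is direct. Hence (\ref{e-keller}) for the refined factorization implies (\ref{e-keller}) for the original one. For the rest of this section, we assume that
\begin{equation}\label{e-prime}
\ZZ_M=B\oplus[g_1,p_1]\oplus\dots\oplus[g_n,p_n],
\end{equation}
where the primes $p_j$ need not be distinct.

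\begin{lemma}\label{lem-rescale}{\bf (Rescaling)}
Let $E\subset\{1,\dots,n\}$ be nonempty, and let $s_j$, $j\in E$, be integers with $p_j\nmid s_j$. Then $\sum_{j\in E}s_jg_j\notin B-B$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-dilation}, applied to one factor at a time, (\ref{e-prime}) remains true if $g_j$ is replaced by $s_jg_j$ for all $j\in E$. An identity $b=b'+\sum_{j\in E}s_jg_j$ would give two representations of $b$ in the new factorization.
\end{proof}

By the Chinese Remainder Theorem, the residues of $s_j$ modulo the prime powers $q^{n_q}$ can be chosen independently. The only constraint is that we must choose a unit when $q=p_j$. Setting the other residues equal to zero, we see that
\begin{align}
&v_{p_j}(g_j)<n_{p_j}\hbox{ for all }j,\label{e-own}\\
&v_{p}(g_i)\neq v_{p}(g_j)\hbox{ whenever }i\neq j\hbox{ and }p_i=p_j=p.\label{e-distinct}
\end{align}
Indeed, a failure of (\ref{e-own}) would allow $s_jg_j=0$, and a failure of (\ref{e-distinct}) would allow $s_ig_i+s_jg_j=0$.

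\begin{definition}
For $i\neq j$, we write $j\to i$, and call $j$ a {\em predecessor} of $i$, if
$$
v_{p_i}(g_j)\leq v_{p_i}(g_i).
$$
\end{definition}

\begin{lemma}\label{lem-excluded}{\bf (Excluded differences)}
Let $E\subset\{1,\dots,n\}$ be nonempty, and let $c_j$, $j\in E$, be integers. Assume that each $j\in E$ either satisfies $p_j\nmid c_j$ or has a predecessor in $E$. Then $u:=\sum_{j\in E}c_jg_j\notin B-B$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-rescale}, it is enough to write $u=\sum_{j\in E}s_jg_j$ with $p_j\nmid s_j$. We choose the $s_j$ modulo $q^{n_q}$ separately for each prime $q|M$.

Let $m=\min_{j\in E}v_q(g_j)$. Pick $k\in E$ with $v_q(g_k)=m$, and with $p_k\neq q$ if this is possible. Set $s_j\equiv 1$ for all $j\in E\setminus\{k\}$. It remains to solve
\begin{equation}\label{e-solve}
s_kg_k\equiv u-\sum_{j\in E\setminus\{k\}}g_j\pmod{q^{n_q}}.
\end{equation}
The right side is divisible by $q^m$, so a solution exists. If $p_k\neq q$, any solution is admissible.

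Suppose that $p_k=q$. By the choice of $k$ and (\ref{e-distinct}), we have $v_q(g_j)>m$ for all $j\in E\setminus\{k\}$. Thus $k$ has no predecessor in $E$, and our assumption gives $q\nmid c_k$. The right side of (\ref{e-solve}) then has $v_q$ equal to $m$, and $m<n_q$ by (\ref{e-own}). Therefore $q\nmid s_k$, as required.
\end{proof}

Let $I$ be the set of those $i$ that are not predecessors of any index. For $i\in I$, let $J_i$ consist of $i$ and all $j$ from which there is a directed path $j\to\dots\to i$.

\begin{corollary}\label{cor-sinks}
We have $\bigcup_{i\in I}J_i=\{1,\dots,n\}$, and the primes $p_i$, $i\in I$, are distinct.
\end{corollary}

\begin{proof}
If $E$ were the set of indices on a directed cycle, Lemma \ref{lem-excluded} with all $c_j=0$ would give $0\notin B-B$. Hence there are no directed cycles, and every maximal path ends in $I$. If $i\neq j$ and $p_i=p_j$, then $i\to j$ or $j\to i$, so that $i$ and $j$ cannot both be in $I$.
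\end{proof}

\subsection{Proof of Theorem \ref{thm-main} (i)}

We now look at the elements that tile the grid generated by $p_ig_i$, $i\in I$. One cell of this grid will suffice. For $z\in\{0,1\}^I$, use (\ref{e-prime}) to write
\begin{equation}\label{e-cell}
\sum_{i\in I}z_ip_ig_i=b(z)+\sum_{j=1}^n x_j(z)g_j,\qquad b(z)\in B,\ \ 0\leq x_j(z)<p_j,
\end{equation}
and define
$$
w_i(z)=(x_j(z))_{j\in J_i}\ \hbox{ for }i\in I.
$$

\begin{proposition}\label{prop-split1}{\bf (Splitting on a cell)}
The tuple $w=(w_i)_{i\in I}$ is a Keller labelling of $\{0,1\}^I$.
\end{proposition}

\begin{proof}
Suppose that $z\neq z'$, and that $w_i(z)\neq w_i(z')$ for every $i\in I$ with $z_i\neq z'_i$. Put $z_j=z'_j=0$ for $j\notin I$. Subtracting the two instances of (\ref{e-cell}), we get
$$
b(z)-b(z')=\sum_{j=1}^n c_jg_j,\qquad c_j=x_j(z')-x_j(z)+p_j(z_j-z'_j).
$$
Let $D=\{j:\ x_j(z)\neq x_j(z')\}$. Then $p_j\nmid c_j$ for all $j\in D$. Let $E$ consist of $D$ and all indices that can be reached from $D$ by directed paths. Every element of $E\setminus D$ has a predecessor in $E$.

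If $z_i\neq z'_i$, then $J_i$ meets $D$ by our supposition, so that $i\in E$. It follows that $E$ is nonempty and that $c_j=0$ for all $j\notin E$. Lemma \ref{lem-excluded} now gives $b(z)-b(z')\notin B-B$, which is absurd.
\end{proof}

Under the assumptions of Theorem \ref{thm-main} (i), Corollary \ref{cor-sinks} shows that $1\leq|I|\leq 7$. By Theorem \ref{thm-cubes} (i), the labelling $w$ has twins $z,z'$, say with $z_i=0$ and $z'_i=1$. Since the sets $J_k$, $k\in I$, cover all indices, we have $x_j(z)=x_j(z')$ for all $j$. By (\ref{e-cell}),
$$
b(z')-b(z)=p_ig_i.
$$
This proves (\ref{e-keller}). The last statement in (i) follows because $r_1\cdots r_n$ divides $M$.


\section{Proof of Theorem \ref{thm-main} (ii)}\label{sec-counter}


\subsection{From labellings to integer tilings}

Let $M=p_1^{n_1}\dots p_d^{n_d}$, where the primes $p_i$ are distinct and $n_i\geq 2$. Put $g_i=M/p_i^{n_i}$ and $r_i=p_i^{n_i-1}$, so that $r_ig_i=M/p_i$. The following passage from cube tilings to integer tilings is of the kind used in \cite{BL}.

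\begin{lemma}\label{lem-transfer}
Let $w$ be a Keller labelling of $Z=\ZZ_{p_1}\times\dots\times\ZZ_{p_d}$ such that $w_i$ takes values in $\{0,1,\dots,r_i-1\}$. Define
$$
b(z)=\sum_{i=1}^d(w_i(z)+r_iz_i)g_i,\qquad B=\{b(z):\ z\in Z\}.
$$
Then $\ZZ_M=B\oplus[g_1,r_1]\oplus\dots\oplus[g_d,r_d]$. Moreover, $b(z')-b(z)=tr_ig_i$ if and only if $w(z')=w(z)$ and $z'$ is obtained from $z$ by adding $t$ to the $i$-th coordinate.
\end{lemma}

\begin{proof}
Each element of $\ZZ_M$ is uniquely of the form $\sum_i y_ig_i$ with $y_i\in\ZZ_{p_i^{n_i}}$. The coordinate $y_i$ of $b(z)$ determines both $w_i(z)$ and $z_i$. This proves the last statement.

Let $z\neq z'$. By (\ref{e-label}), for some $i$ the $i$-th coordinate of $b(z)-b(z')$ is a nonzero multiple of $r_i$. It therefore cannot be a difference of two elements of $\{0,\dots,r_i-1\}$. Hence the sum is direct. It has $\prod_i p_ir_i=M$ elements.
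\end{proof}

\subsection{Block substitution}

An odd cycle cannot be properly coloured with two colours. We therefore need a labelling without twins on a larger alphabet than the one in Theorem \ref{thm-cubes} (ii).

\begin{lemma}\label{lem-block}
There is a Keller labelling of $\{0,1,2,3\}^{64}$ which has no twins, and in which each $w_i$ takes at most $4$ values.
\end{lemma}

\begin{proof}
We index the coordinates by pairs $(s,t)$ with $1\leq s,t\leq 8$, and write each coordinate as a pair of bits, $z_{st}=(\alpha_{st},\beta_{st})$. Let
$$
\alpha_s=(\alpha_{s1},\dots,\alpha_{s8}),\qquad \sigma_s=\sum_{t=1}^8\beta_{st}\bmod 2,\qquad\sigma=(\sigma_1,\dots,\sigma_8).
$$
With $\mu$ as in Theorem \ref{thm-cubes} (ii), define
$$
w_{st}(z)=\big(\mu_t(\alpha_s),\,\mu_s(\sigma)\big).
$$

Let $z\neq z'$. We first find an $s$ such that $\mu_s(\sigma)=\mu_s(\sigma')$ and $z_{st}\neq z'_{st}$ for some $t$. If $\sigma\neq\sigma'$, this is provided by (\ref{e-label}) for $\mu$. If $\sigma=\sigma'$, we may take any block $s$ in which $z$ and $z'$ differ. Next, we find a $t$ such that $z_{st}\neq z'_{st}$ and $\mu_t(\alpha_s)=\mu_t(\alpha'_s)$. If $\alpha_s\neq\alpha'_s$, we use (\ref{e-label}) again, and otherwise any $t$ with $z_{st}\neq z'_{st}$ works. Thus $w$ is a Keller labelling.

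Suppose now that $z$ and $z'$ differ only in the coordinate $(s,t)$. If $\alpha_{st}\neq\alpha'_{st}$, then $\mu(\alpha_s)\neq\mu(\alpha'_s)$, since $\mu$ has no twins. Otherwise $\beta_{st}\neq\beta'_{st}$, so that $\sigma$ and $\sigma'$ differ in exactly one coordinate and $\mu(\sigma)\neq\mu(\sigma')$. In both cases, $w(z)\neq w(z')$.
\end{proof}

We can now complete the proof. Let $M$ be as in Theorem \ref{thm-main} (ii), so that $r_i=p_i\geq 5$. Take $w$ from Lemma \ref{lem-block}, with values renamed as $0,1,2,3$. Define $\kappa_i:\ZZ_{p_i}\to\{0,1,2\}$ by
$$
\kappa_i(t)=t\bmod 2\ \hbox{ for }0\leq t\leq p_i-2,\qquad\kappa_i(p_i-1)=2.
$$
Then $\kappa_i(t+1)\neq\kappa_i(t)$ for all $t\in\ZZ_{p_i}$. Applying Lemma \ref{lem-transfer} to the Keller labelling $w\circ\kappa$, we get a factorization of the form (\ref{e-fact}).

If $r_ig_i\in B-B$, then there are $z,z'$, differing by 1 in the $i$-th coordinate and equal in all others, such that $w(\kappa(z))=w(\kappa(z'))$. But then $\kappa(z)$ and $\kappa(z')$ are twins for $w$. This contradiction shows that (\ref{e-keller}) fails.


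\section{Splitting for general tilings}\label{sec-general}


\subsection{Uniform splitting}

Let $A\oplus B=\ZZ_M$ and $M=p^nM'$, where $n\geq 1$ and $p\nmid M'$. A {\it line} is a residue class modulo $M'$. We identify the set of lines with $H=\ZZ_{M'}$. Lemma \ref{lem-lines} and the reduction to $\ZZ_{M/p}$ in Lemma \ref{lem-top} are essentially due to Prajapati \cite[Sections 4 and 5]{Pra}. We include proofs in the form that we need.

\begin{lemma}\label{lem-lines}{\bf (Splitting for lines)}
Assume that $\Phi_p|A$. Then the elements of $B$ that are used to tile any one line are all congruent modulo $p$.
\end{lemma}

\begin{proof}
If $a+b$ and $a'+b'$ lie on the same line, then $v_q(a-a')=v_q(b-b')$ for all $q\neq p$. By Theorem \ref{thm-exclusion}, $p$ divides at least one of $a-a'$ and $b-b'$. Thus any two of the pairs $(a\bmod p,\,b\bmod p)$ arising from this line agree in one coordinate. It follows that they all agree in the first coordinate or all agree in the second. They cannot agree in both, since the line meets every residue class modulo $p$.

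Let $U_i$ be the set of lines on which $a\equiv i$ throughout, and $V_j$ the set of lines on which $b\equiv j$ throughout. These $2p$ sets partition $H$, and we regard them as elements of the group ring $\ZZ[H]$. Let $\bar A_i,\bar B_j\in\ZZ[H]$ be the projections, with multiplicity, of $\{a\in A:a\equiv i\}$ and $\{b\in B:b\equiv j\}$. Counting the points of each line with $a\equiv i$ and $b\equiv j$, we get
\begin{equation}\label{e-stripes}
\bar A_i\bar B_j=p^{n-1}(U_i+V_j).
\end{equation}
The identity $(\bar A_i\bar B_j)(\bar A_k\bar B_l)=(\bar A_i\bar B_l)(\bar A_k\bar B_j)$ now gives $(U_i-U_k)(V_j-V_l)=0$. We sum over $k$ and $l$, and write $U=\sum U_k$, $V=\sum V_l$. This yields $UV\equiv 0\pmod p$.

Since $U+V=H$, we have $U^2\equiv|U|H$, and therefore $U^p\equiv|U|^{p-1}H\pmod p$. On the other hand, $U^p$ is congruent modulo $p$ to the image of $U$ under the permutation $h\mapsto ph$ of $H$. Hence $U=\emptyset$ or $U=H$.

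Suppose that $U=H$. Since $\Phi_p|A$, all $\bar A_i$ have the same total mass, and by (\ref{e-stripes}) so do all $U_i$. This is impossible, as $p\nmid|H|$. Thus $U=\emptyset$.
\end{proof}

The conclusion of the next lemma is the slab condition in \cite[Theorem 5.1 (ii)]{LL}.

\begin{lemma}\label{lem-top}
Assume that $\Phi_{p^n}|A$. Then there are no $a,a'\in A$ and $b,b'\in B$ such that
$$
v_p(a-a')=n,\quad v_p(b-b')=n-1,\quad v_q(a-a')=v_q(b-b')\hbox{ for all }q\neq p.
$$
\end{lemma}

\begin{proof}
We assume that such elements exist and use induction on $n$. If $n=1$, choose $s$ with $(s,M)=1$ and $s(b-b')\equiv a'-a\pmod{M'}$. In the tiling $A\oplus sB=\ZZ_M$, the points $a+sb$ and $a'+sb'$ lie on the same line. Since $sb\not\equiv sb'\pmod p$, this contradicts Lemma \ref{lem-lines}.

Let $n\geq 2$. Name the two tiles $S$ and $T$ so that $\Phi_p|S$, and let $S_j$ and $T_i$ be their residue classes modulo $p$. By Lemma \ref{lem-lines}, each line is tiled using only one set $T_i$. Therefore $S_j\oplus T_i$ consists exactly of the points congruent to $i+j$ modulo $p$ on the lines that use $T_i$. Let $e\in\ZZ_M$ have $p$-component 1 and all other components 0. Translation by $e$ preserves every line, so that for each $j$,
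\begin{equation}\label{e-lower}
(S_j-je)\oplus\bigcup_{i=0}^{p-1}(T_i-ie)=p\ZZ_M.
\end{equation}

We have $a\equiv a'$ and $b\equiv b'$ modulo $p$. Choose $j$ so that $S_j$ contains the pair that belongs to $S$. Then the differences $a-a'$ and $b-b'$ occur in the respective factors of (\ref{e-lower}). Since $n\geq 2$, each residue class of $A$ modulo $p$ is divisible by $\Phi_{p^n}$, and so is the factor of (\ref{e-lower}) that comes from $A$. After dividing by $p$, we have a counterexample in $\ZZ_{M/p}$, with $n$ replaced by $n-1$.
\end{proof}

For $x\in\ZZ_M$, let $\psi_p(x)$ be obtained from $x$ by replacing $x_p\in\{0,\dots,p^n-1\}$ with its remainder modulo $p^{n-1}$, and keeping the other components.

\begin{corollary}\label{cor-collapse}
If $\Phi_{p^n}|A$, then $\psi_p$ is injective on $B$, and $A\oplus\psi_p(B)=\ZZ_M$.
\end{corollary}

\begin{proof}
Let $b\neq b'$ be in $B$. The difference $\psi_p(b)-\psi_p(b')$ has the same valuations as $b-b'$, except that $v_p=n-1$ is replaced by $v_p=n$. By Theorem \ref{thm-exclusion} and Lemma \ref{lem-top}, its greatest common divisor with $M$ is not in $\Div(A)$. In particular, it is nonzero. We conclude by Theorem \ref{thm-exclusion}.
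\end{proof}

\subsection{Splitting on grids}

Let $\Lambda$ be the subgroup of $\ZZ_M$ of order $\prod_{p|M}p$. We identify it with $\prod_{p|M}\ZZ_p$ by means of its $p$-components. For $z\in\Lambda$, write $z=a(z)+b(z)$ with $a(z)\in A$ and $b(z)\in B$. Say that $p$ has {\it type $A$} if $\Phi_{p^{n_p}}|A$, and {\it type $B$} otherwise. In the second case, $\Phi_{p^{n_p}}|B$. Define
$$
w_p(z)=\begin{cases}
b(z)_p&\hbox{ if $p$ has type }A,\\
a(z)_p&\hbox{ if $p$ has type }B.
\end{cases}
$$

\begin{proposition}\label{prop-split2}{\bf (Splitting on a grid)}
The tuple $w=(w_p)_{p|M}$ is a Keller labelling of $\Lambda$. If it has twins that differ in the $p$ coordinate, then $M/p\in\Div(A)\cup\Div(B)$.
\end{proposition}

\begin{proof}
Let $z\neq z'$ be in $\Lambda$, and put $\alpha=a(z)-a(z')$, $\beta=b(z)-b(z')$. Then $\alpha+\beta=z-z'$ is divisible by $p^{n_p-1}$ for each $p$. Let $\mathcal{P}$ be the set of primes with $v_p(\alpha)\neq v_p(\beta)$. For $p\in\mathcal{P}$, these two valuations must be $n_p$ and $n_p-1$ in some order, and $z_p\neq z'_p$.

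Suppose that (\ref{e-label}) fails for $z,z'$. Then $w_p(z)\neq w_p(z')$ for all $p\in\mathcal{P}$. This means that $v_p(\beta)=n_p-1$ if $p\in\mathcal{P}$ has type $A$, and $v_p(\alpha)=n_p-1$ if $p\in\mathcal{P}$ has type $B$.

For each $p\in\mathcal{P}$ in turn, apply $\psi_p$ to $B$ in the first case and to $A$ in the second. Each step changes only $p$-components, so it does not affect divisibility by $\Phi_{q^{n_q}}$ for $q\neq p$. By Corollary \ref{cor-collapse}, each step is injective and produces a tiling. In the final tiling, the differences corresponding to $\alpha$ and $\beta$ have the same valuation at every prime. By Theorem \ref{thm-exclusion}, both are zero. Injectivity gives $\alpha=\beta=0$, contradicting $z\neq z'$.

Now let $z,z'$ be twins that differ in the $p$ coordinate. For each $q$, one of $\alpha_q$ and $\beta_q$ vanishes. If $q\neq p$, their sum is zero, so both vanish. Hence one of $\alpha,\beta$ is zero and the other equals $z-z'$. Since $(z-z',M)=M/p$, we are done.
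\end{proof}

\subsection{Proof of Theorem \ref{thm-ikp}}

We prove a more precise statement.

\begin{theorem}\label{thm-equiv}
Let $p_1,\dots,p_d$ be distinct primes. The following are equivalent:
\begin{itemize}
\item[(i)] (IKP) holds for every $M$ whose prime factors are exactly $p_1,\dots,p_d$,
\item[(ii)] every Keller labelling of $\ZZ_{p_1}\times\dots\times\ZZ_{p_d}$ has twins.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{prop-split2} shows that (ii) implies (i). Conversely, suppose that $w$ is a Keller labelling with no twins. Choose $n_i\geq 2$ so large that the values of $w_i$ can be renamed to lie in $\{0,\dots,p_i^{n_i-1}-1\}$. Lemma \ref{lem-transfer} gives a tiling $A\oplus B=\ZZ_M$ with $A=[g_1,r_1]\oplus\dots\oplus[g_d,r_d]$. No nonzero multiple of $r_ig_i=M/p_i$ lies in $B-B$, since there are no twins. None lies in $A-A$, by the definition of $A$. Thus (i) fails.
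\end{proof}

If $d\leq 7$, we obtain (ii) by restricting the labelling to $\{0,1\}^d$ and using Theorem \ref{thm-cubes} (i). This proves Theorem \ref{thm-ikp}.


\section{Vanishing sums of roots of unity}\label{sec-ckp}


\subsection{A necessary condition}

A counterexample to (CKP) needs many small primes, for the following simple reason.

\begin{proposition}\label{prop-recip}
If $\sum_{p|M}1/p<1$, then (CKP) holds, and hence so does (IKP).
\end{proposition}

\begin{proof}
Suppose that $A$ violates (CKP), and let $f(k)=|A(e^{2\pi ik/M})|^2$ for $k\in\ZZ_M$. Then $\sum_kf(k)=M|A|$. For each prime $p|M$, the elements of $A$ are distinct modulo $M/p$, so that $\sum_{p|k}f(k)=M|A|/p$. Since $f(k)=0$ whenever $(k,M)=1$, we get $1\leq\sum_{p|M}1/p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-ckp}}

We will use the divergence of $\sum 1/p$, together with a substitution that loses very little of this sum.

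\begin{definition}
Let $\Pi$ be a finite set of primes with product $N$. An {\em $s$-block} on $\Pi$ is a nonempty set $C$ of $N$-th roots of unity with sum zero, coloured with at most $s$ colours so that any two elements whose ratio has prime order receive different colours.
\end{definition}

The set of all $p$-th roots of unity is an $s$-block on $\{p\}$ for any $s\geq p$. Our goal is to find a $1$-block. The next lemma substitutes blocks into a coset of the Hamming code of length $q+1$.

\begin{lemma}\label{lem-hamming}{\bf (Reducing the number of colours)}
Let $q$ be a prime power, and let $C_0,\dots,C_q$ be $qs$-blocks on pairwise disjoint sets of primes. Then there is an $s$-block on the union of these sets.
\end{lemma}

\begin{proof}
Write the colour of $\zeta\in C_i$ as $(\gamma_i(\zeta),\delta_i(\zeta))\in\FF_q\times\ZZ_s$. Let $h_0,\dots,h_q$ span the $q+1$ one-dimensional subspaces of $\FF_q^2$. Choose $\sigma\in\FF_q^2$ so that the set
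$$
C=\Big\{\zeta_0\zeta_1\cdots\zeta_q:\ \zeta_i\in C_i,\ \ \sum_{i=0}^q\gamma_i(\zeta_i)h_i=\sigma\Big\}
$$
is nonempty. Each product determines its factors, since the sets of primes are disjoint. Give $\zeta_0\cdots\zeta_q$ the colour $\sum_i\delta_i(\zeta_i)\in\ZZ_s$.

If the ratio of two elements of $C$ has prime order, they differ in only one factor, say $\zeta_i\neq\zeta'_i$, and these factors have different colours in $C_i$. The equation defining $C$ forces $\gamma_i(\zeta_i)=\gamma_i(\zeta'_i)$. Hence $\delta_i(\zeta_i)\neq\delta_i(\zeta'_i)$, and the two elements have different colours.

Finally, let $\chi$ be a nontrivial additive character of $\FF_q$. By orthogonality,
$$
\sum_{\zeta\in C}\zeta=\frac1{q^2}\sum_{\xi\in\FF_q^2}\chi(-\xi\cdot\sigma)\prod_{i=0}^q\ \sum_{\zeta\in C_i}\chi\big(\gamma_i(\zeta)\,\xi\cdot h_i\big)\,\zeta .
$$
For each $\xi$ there is an $i$ with $\xi\cdot h_i=0$. The corresponding factor is $\sum_{\zeta\in C_i}\zeta=0$, so that every term vanishes.
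\end{proof}

By the prime number theorem and Bertrand's postulate, there is a $c>0$ such that $(2^{m-1},2^m]$ contains at least $c2^m/m$ primes for every $m\geq 1$. Let $K=2^k$ be large, and let $k<m\leq cK/2$. Each prime in $(2^{m-1},2^m]$ provides a $2^m$-block. We divide these primes into groups of size $2^{m-k}+1$ and apply Lemma \ref{lem-hamming} with $q=2^{m-k}$ and $s=K$. This produces at least
$$
\Big\lfloor\frac{cK}{2m}\Big\rfloor\geq\frac{cK}{4m}
$$
$K$-blocks. Over all $m$, we obtain at least
$$
\frac{cK}{4}\sum_{k<m\leq cK/2}\frac1m
$$
$K$-blocks on pairwise disjoint sets of primes. The harmonic sum tends to infinity with $k$, so that for large $k$ there are at least $K+1$ of them. One more application of Lemma \ref{lem-hamming}, with $q=K$ and $s=1$, gives a $1$-block $C$.

Let $M$ be the product of the primes used, and let $A=\{a\in\ZZ_M:\ e^{2\pi ia/M}\in C\}$. Then $A$ is nonempty, $\Phi_M|A$, and $M/p\notin\Div(A)$ for every prime $p|M$. This proves Theorem \ref{thm-ckp}.


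\end{document}
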